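\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\II{\mathbb{I}}
\def\al{\alpha}
\def\si{\sigma}
\def\vp{\varphi}
\def\sm{\setminus}

\begin{document}

\title[Nonasphericity of the snake cone]
{An elementary proof of nonasphericity of the snake cone and related
results}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Eda, Karimov and Repov\v{s} on
the second homology of the snake cone $SC(X)$, using only textbook
algebraic topology. We also show that the same method yields the known
connectivity properties of this space.
\end{abstract}

\maketitle

\section{Introduction}

A cell-like simply connected Peano continuum of dimension 2 need not be
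aspherical. Eda, Karimov and Repov\v{s} \cite{EKR} showed this for the
snake cone $SC(S^1)$ of \cite{EKR:constr}. They deduced it from a theorem
on $H_2(SC(X))$ for an arbitrary path-connected space $X$, which is
Theorem~\ref{thm:main} below.

Their proof rests on three specialized results: the description of the
fundamental group of a shrinking wedge by infinite words
\cite[Theorem A.1]{E}, a canonical form for the infinite words in the
commutator subgroup \cite[Lemma 4.11]{E}, and the Eda--Kawamura theorem
on higher homotopy groups of shrinking wedges \cite[Theorem 1.1]{EK}.
The later short proofs of the vanishing results in \cite{EKR:sing} use
the first and the third of these. The simplified approach of
\cite{EKR:simple} uses the first, together with a theorem of Griffiths on
commutator length. It treats another space $AC(X)$, which is homotopy
equivalent to $SC(X)$ for $X=S^1$ \cite{EKRZ}, but not in general
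\cite{EKR:simple}.

In this paper we prove the full theorem without any of these results,
and without passing to shrinking wedges. For the nonvanishing part we
keep the open cover and the loop of \cite{EKR}. We detect the loop by
counting ascents and descents in a finite word. For the vanishing part we
push a sphere directly into the base square of $SC(X)$. The push is along
the fibres over the square, so it is automatically continuous at the wild
points.

The idea of bounding commutator length in finite retracts appears in
\cite{EKR} for $X=S^1$, and in \cite{EKR:simple}. Our count is a
quasimorphism of the kind introduced by Brooks \cite{Br}, and is a
summand of the function with which Dicks and \v{S}uni\'c \cite{DS} order
free products. Deforming a map cell by cell away from the wild points is
familiar from work on shrinking wedges (cf.\ \cite{EK,Bz}).
In Section~\ref{sec:conn}, which is not needed for
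Theorem~\ref{thm:main}, we also reprove that $SC(X)$ is simply connected.

\section{Preliminaries}

We use the definition of $SC(X)$ from \cite[Section 2]{EKR:constr}.
Let $\II=[0,1]$. In the square $\II^2$ take the points $A=(0,0)$,
$B=(0,1)$, $A_n=(1/n,0)$, $B_n=(1/n,1)$ and the segments
\[
L=[A,B],\qquad L_{2n-1}=[A_n,B_n],\qquad L_{2n}=[B_n,A_{n+1}]
\qquad(n\ge1).
\]
Put $Q=\II^2\sm L$. The zigzag $Z=\bigcup_{i\ge1}L_i$ is closed in $Q$
and homeomorphic to $[0,\infty)$, and $L_i\subseteq[0,2/i]\times\II$.

For a space $X$ with a base point $x_0$, the {\sl snake cone} is the
square with the tube $Z\times X$ attached along $Z$:
\[
SC(X)=(\II^2\times\{x_0\})\cup(Z\times X).
\]
We identify $\II^2$ with $\II^2\times\{x_0\}$ and write
$p:SC(X)\to\II^2$ for the projection. The basic neighborhoods of a point
of $L$ are the preimages under $p$ of its neighborhoods in $\II^2$. The
set $p^{-1}(Q)$ is open and has the quotient topology from
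$Q\sqcup(Z\times X)$, which is also its topology as a subspace of
$Q\times X$.\footnote{This is clear over $Q\sm Z$. Let $W$ be open in the
quotient topology and $(a,x)\in W$ with $a\in Z$. Choose open sets
$V\ni a$ and $O\ni x$ with $(V\cap Z)\times O\subseteq W$. If
$x_0\in O$, then $(a,x_0)\in W$, and we shrink $V$ so that
$V\times\{x_0\}\subseteq W$. Now $(V\times O)\cap SC(X)\subseteq W$.}
Thus a function into $SC(X)$ is a pair $(g,h)$ of functions into $\II^2$
and $X$ such that $h=x_0$ wherever $g\notin Z$, and we have the following
criterion.
\begin{itemize}
\item[(C)] The function $(g,h)$ is continuous if and only if $g$ is
continuous and $h$ is continuous on $g^{-1}(Q)$.
\end{itemize}

Homology is singular, with integer coefficients, and $\al^-$ is the
reverse of a loop $\al$. Besides the theorems of Tietze, van Kampen,
Mayer--Vietoris and Hurewicz, we use two standard facts.
\begin{itemize}
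\item[(T)] Given an open cover of an open set $U\subseteq\RR^k$, there is
a locally finite rectilinear triangulation of $U$ in which every closed
simplex lies in a member of the cover (cf.\ \cite[\S16]{M}).
\item[(D)] If $(U,K)$ is a CW pair and $X$ is $d$-connected, then every
map $(U,K)\to(X,x_0)$ is homotopic relative to $K$ to a map which sends
the $d$-skeleton to $x_0$ \cite[Lemma 4.6 and Proposition 0.16]{H}.
\end{itemize}

\section{On $H_2(SC(X))$ and nonasphericity of $SC(S^1)$}
\label{sec:proof}

\begin{thm}[{\cite[Theorem 3.1]{EKR}}]\label{thm:main}
For every path-connected space $X$:
\begin{itemize}
\item[(1)] if $\pi_1(X)\neq1$, then $H_2(SC(X))\neq0$; and
\item[(2)] if $\pi_1(X)=1$ and $\pi_2(X)=0$, then $H_2(SC(X))=0$.
\end{itemize}
\end{thm}

\begin{cor}[{\cite[Corollary 3.2]{EKR}}]\label{cor:circle}
The snake cone $SC(S^1)$ is a simply connected cell-like Peano continuum
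of dimension $2$ with $\pi_2(SC(S^1))\neq0$.
\end{cor}

We need one lemma for each part of the theorem. An element $u$ of a free
product $G_1*\dots*G_n$ of arbitrary groups has a unique reduced form
$a_1\cdots a_l$, where $1\neq a_j\in G_{i_j}$ and $i_j\neq i_{j+1}$.
Let $\vp(u)$ be the number of ascents minus the number of descents in the
sequence $i_1,\dots,i_l$:
\[
\vp(u)=\sum_{j=1}^{l-1}\operatorname{sgn}(i_{j+1}-i_j).
\]

\begin{lmm}\label{lmm:count}
If $u$ is a product of $m$ commutators, then $|\vp(u)|\le12m$.
\end{lmm}

\begin{proof}
Clearly $\vp(v^{-1})=-\vp(v)$. Suppose that no letters cancel in a
product $vw$ of reduced words. Then the words are juxtaposed, possibly
with two letters of one factor merging into one, so $\vp(vw)$ differs
from $\vp(v)+\vp(w)$ by at most $1$. In general we can write $v=v'z$ and
$w=z^{-1}w'$ so that no letters cancel in $v'z$, $z^{-1}w'$ or $v'w'$.
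Hence $|\vp(vw)-\vp(v)-\vp(w)|\le3$. The lemma follows, since $u$ is a
product of $4m$ elements whose values under $\vp$ add up to $0$.
\end{proof}

\begin{lmm}\label{lmm:cells}
Every map $(\II^k,\partial\II^k)\to(SC(X),A)$, $k\ge1$, is homotopic
relative to $\partial\II^k$ to a map $(g,h)$ for which $U=g^{-1}(Q)$ has
a locally finite triangulation with a subcomplex $K$ such that
\[
h(K)\subseteq\{x_0\}\qquad\text{and}\qquad g(U\sm K)\subseteq Z.
\]
\end{lmm}

\begin{proof}
We squeeze a neighborhood of $Z$ onto $Z$. The Tietze theorem gives a
retraction $r:Q\to Z$. Let $\rho(a)=a$ for $a\in L$, and
\[
\rho(a)=a+\frac{s}{\max\{s,|r(a)-a|\}}\,(r(a)-a)
\qquad\text{for }a=(s,y)\in Q.
\]
Since $|\rho(a)-a|\le s$, the map $\rho:\II^2\to\II^2$ is continuous. It
fixes $Z\cup L$ pointwise, maps the convex set $Q$ into itself, and maps
the open neighborhood $N=\{a=(s,y)\in Q:|r(a)-a|<s\}$ of $Z$ into $Z$.

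Let $(g_0,h)$ be the given map and put $g=\rho g_0$. By (C),
$((1-t)g_0+tg,\,h)$ is a homotopy in $SC(X)$ relative to $\partial\II^k$.
The set $U=g^{-1}(Q)=g_0^{-1}(Q)$ is open in $\RR^k$. By (T) we can
triangulate it so that every closed simplex lies in $g_0^{-1}(Q\sm Z)$ or
in $g_0^{-1}(N)$. Let $K$ be the union of the simplices of the first
kind. Then $h=x_0$ on $K$, and $g$ maps all other simplices into $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Let $\al$ be an essential loop in $X$ at $x_0$. For $y\in\II$ let
$C_i^y$ be the point of $L_i$ at height $y$. Let
$\ell_i^y=\ell_i^y(\al)$ be the loop which runs horizontally from $(0,y)$
to $C_i^y$, traverses $\al$ in the fibre $\{C_i^y\}\times X$, and returns
the way it came. Put
\[
w^y(\al)=\ell_1^y\,(\ell_2^y)^-\,\ell_3^y\,(\ell_4^y)^-\cdots,
\]
where the $i$th factor occupies $[1-2^{1-i},1-2^{-i}]$ and $1$ is sent to
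$(0,y)$. The projection of the $i$th factor stays within $2/i$ of
$(0,y)$. So by (C) the loops $w^y(\al)$, $y\in\II$, form a free homotopy.

At the top of the square $\ell_{2n-1}^1=\ell_{2n}^1$, and at the bottom
$\ell_{2n}^0=\ell_{2n+1}^0$. Contract all these pairs of mutually reverse
factors at once, each within its own image. This is continuous by the
same estimate, and gives
\begin{equation}\label{eq:ends}
w^1(\al)\simeq B,\qquad w^0(\al)\simeq\ell_1^0(\al)
\end{equation}
by based homotopies at heights $1$ and $0$, respectively.

Cover $SC(X)$ by the open sets $Y_0=p^{-1}(\II\times[0,2/3))$ and
$Y_1=p^{-1}(\II\times(1/3,1])$, and consider the loop
\[
\gamma=w^{1/2}(\al)\,w^{1/2}(\al^-)\qquad\text{in }Y=Y_0\cap Y_1.
\]
Sliding $\gamma$ up or down and applying \eqref{eq:ends} to $\al$ and
$\al^-$, we see that it is null-homotopic both in $Y_1$ and in $Y_0$. By
the Mayer--Vietoris sequence its homology class lies in the image of
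$\partial:H_2(SC(X))\to H_1(Y)$. It remains to show that this class is
nonzero. Suppose otherwise. Then $[\gamma]\in\pi_1(Y)$ is a product of
$m$ commutators, for some $m$.

The space $Y$ is the strip $R=\II\times(1/3,2/3)$ with the disjoint tubes
$(L_i\cap R)\times X$ attached. For even $n$, let $R_n$ be the union of
$R$ and the first $n$ tubes. Flattening the other tubes by $p$ is a
retraction $Y\to R_n$, continuous by (C). Cover $R_n$ by the open sets
$V_1,\dots,V_n$, where $V_i$ is the part lying strictly to the left of
$L_{i-1}$ (if $i>1$) and strictly to the right of $L_{i+1}$ (if $i<n$).
Each $V_i$ deforms linearly onto the fibre $\{C_i^{1/2}\}\times X$. Only
consecutive sets meet, and they meet in convex subsets of $R$. So the van
Kampen theorem gives $\pi_1(R_n)=G_1*\dots*G_n$, where
$G_i\cong\pi_1(X)$ and $c_i=[\ell_i^{1/2}]$ is a nontrivial element of
$G_i$.

The retraction sends $[\gamma]$ to the reduced word
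\[
c_1c_2^{-1}\cdots c_{n-1}c_n^{-1}\;c_1^{-1}c_2\cdots c_{n-1}^{-1}c_n .
\]
Its sequence of indices $1,\dots,n,1,\dots,n$ has $2n-2$ ascents and one
descent. Lemma~\ref{lmm:count} gives $2n-3\le12m$ for every even $n$,
which is absurd.

\smallskip
(2) Let $k\in\{1,2\}$, and represent an element of $\pi_k(SC(X),A)$ by a
map $(g,h)$ as in Lemma~\ref{lmm:cells}. Since $X$ is $2$-connected and
$\dim U\le2$, (D) gives a homotopy $h_t:U\to X$ relative to $K$ from
$h|_U$ to the constant map $x_0$. Put $h_t=x_0$ outside $U$. Then
$(g,h_t)$ takes values in $SC(X)$, because $g(U\sm K)\subseteq Z$, and it
is a homotopy by (C). It fixes $\partial\II^k$ and ends with a map into
the square, which is contractible. Hence $\pi_1$ and $\pi_2$ of the
path-connected space $SC(X)$ are trivial, and $H_2(SC(X))=0$ by the
Hurewicz theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:circle}]
That $SC(S^1)$ is a cell-like Peano continuum of dimension 2 is an
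elementary point-set fact \cite[Section 2]{EKR:constr}. It is simply
connected by \cite[Theorem 1.1]{EKR:constr}, which we reprove as the case
$k=1$ of Theorem~\ref{thm:conn}. So
$\pi_2(SC(S^1))\cong H_2(SC(S^1))$, and this group is nonzero by
Theorem~\ref{thm:main}(1).
\end{proof}

\section{Simple connectivity of $SC(X)$ and some related results}
\label{sec:conn}

Combining the two halves of the proof above, we gain one degree of
connectivity. The result is due to Eda, Karimov and Repov\v{s}: see
\cite{EKR:constr} for $k=1$, \cite{EKR:second} for $k=2$ and
\cite{EKR:sing} for all $k$. The last step of our proof is their sliding
argument from \cite[Section 3]{EKR:constr}.

\begin{thm}\label{thm:conn}
If $k\ge1$ and $X$ is $(k-1)$-connected, then $\pi_k(SC(X))$ is trivial.
\end{thm}

\begin{proof}
By the {\sl core} of a cube we mean the concentric cube of one third its
side. For $\al:(\II^k,\partial\II^k)\to(X,x_0)$, let $\ell_i^y(\al)$ be
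the map which is $(C_i^y,\al)$, rescaled, on the core of $\II^k$, and
which runs linearly from $C_i^y$ to $(0,y)$ along each radial segment
from the core to $\partial\II^k$. Taking products and reverses in the
first variable, put
\[
w_i^y(\al)=\ell_i^y(\al)\,\ell_{i+1}^y(\al)^-\,\ell_{i+2}^y(\al)\,
\ell_{i+3}^y(\al)^-\cdots\qquad\text{for odd }i.
\]
Exactly as in Section~\ref{sec:proof} we obtain homotopies
\begin{equation}\label{eq:slide}
\ell_i^0(\al)\simeq w_i^0(\al)\simeq w_i^1(\al)\simeq B .
\end{equation}
At each moment $\partial\II^k$ is sent to a single point of $L$, which
does not depend on $i$ or $\al$, and the projection of the whole cube
stays within $2/i$ of that point.

Now let $(g,h)$, $U$ and $K$ be as in Lemma~\ref{lmm:cells}, and let
$\si_1,\si_2,\dots$ be the $k$-simplices not in $K$. Each $\si_j$ is
covered by finitely many of the closed sets $g^{-1}(L_e)$, so its
interior contains a cube $D_j$ which $g$ maps into a single segment
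$L_{e(j)}$. Each $g^{-1}(L_e)$ is compact and so meets only finitely many
simplices. Hence $e(j)\to\infty$ if there are infinitely many $j$. Let
$i(j)$ be the odd one of $e(j)$ and $e(j)+1$, so that $C_{i(j)}^0$ is the
lower end of $L_{e(j)}$.

Using (D), deform $h|_U$ relative to $K$ until it equals $x_0$ on the
$(k-1)$-skeleton. Then shrink it inside each $\si_j$ until it equals
$x_0$ outside the interiors of the cores of the cubes $D_j$. As in the
proof of Theorem~\ref{thm:main}(2), this is a homotopy of $(g,h)$. Let
$\al_j$ be the restriction of the new $h$ to the core of $D_j$.

Let $(g',h)$ be the map which equals $\ell_{i(j)}^0(\al_j)$ on each $D_j$
and $A$ elsewhere. Here $g'$ is continuous, because $|g'-A|\le2/i(j)$ on
$D_j$. Both $g$ and $g'$ send the core of $D_j$ into the segment
$L_{e(j)}$, and the complement of $U$ into $L$. So by (C),
$((1-t)g+tg',\,h)$ is a homotopy in $SC(X)$ from $(g,h)$ to $(g',h)$,
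relative to $\partial\II^k$.

Finally, perform \eqref{eq:slide} on all the cubes $D_j$ at once, and
send the rest of $\II^k$ to the common image of their boundaries. The
projection of this homotopy is continuous by the bound $2/i(j)$, and it
takes values in $Q$ only in the interiors of the cubes. So the homotopy
is continuous by (C). It is a free null-homotopy of a map of the sphere
$\II^k/\partial\II^k$, and therefore $(g,h)$ is trivial in
$\pi_k(SC(X),A)$.
\end{proof}

\begin{rmk}
By Theorem~\ref{thm:conn} and the Hurewicz theorem, the hypothesis on
$\pi_2(X)$ can be dropped from Theorem~\ref{thm:main}(2). We thus recover
\cite[Corollary 1.2]{EKR:second}: for path-connected $X$, the group
$\pi_2(SC(X))\cong H_2(SC(X))$ vanishes exactly when $X$ is simply
connected.
\end{rmk}

\end{document}
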